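\documentclass[a4paper,12pt]{amsart}

\usepackage[inner=27mm, outer=27mm, textheight=245mm]{geometry}
\usepackage{amsmath, amssymb, mathptmx, tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bd{\partial}
\def\wt{\widetilde}

\begin{document}

\title{Strongly essential triangulations without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodgson, Rubinstein, Segerman and Tillmann proved that every closed Haken 3--manifold has a one-vertex triangulation in which no edge is null-homotopic and no two edges are homotopic. We give an elementary proof, by subdividing a triangulation and cutting a handlebody along three discs. It applies to every closed 3--manifold whose fundamental group has a subgroup mapping onto $\Z^2$.
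\end{abstract}

\maketitle

\section{Introduction}

The edges of a one-vertex triangulation of a closed 3--manifold represent elements of its fundamental group. If the edges are geodesics in a metric of non-positive curvature, then these elements are non-trivial, and no two are equal or inverse. A triangulation with these algebraic properties is called \emph{strongly essential}. The notion is due to Hodgson, Rubinstein, Segerman and Tillmann, who showed that every closed Haken 3--manifold has such a triangulation \cite[\S5]{HRST}. This is the longest of the four constructions in their paper. It dualises a hierarchy of minimal complexity, and moves a hypothetical homotopy between two edges off the surfaces of the hierarchy, one at a time. For a rational homology sphere it must also crush an edge and analyse the new homotopies that can result.

In this paper we prove the theorem by building a spine whose dual edges can be written down as group elements. No hierarchies, normal surfaces or modifications of homotopies are involved, and there is no division into cases by homology. The Haken hypothesis is used only to find a subgroup of the fundamental group that maps onto $\Z^2$, and Theorem~\ref{thm:main} is stated in that generality.

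The construction has two parts. We first embed a handlebody $H$ and divide its exterior into balls, which meet a rectangle on $\bd H$ one above the other. We then cut $H$ into a ball, using discs that spiral many times, and open up the rectangle. Each outside ball is thereby joined to $H$ after a number of turns that we are free to choose. For most choices the resulting spine is dual to a strongly essential triangulation.

The closest later work that we know of is by Kalelkar, Schleimer and Segerman \cite{KSS}. For a closed 3--manifold with infinite fundamental group they obtain a one-vertex triangulation with no null-homotopic edge; their theorem does not exclude parallel edges. The idea of removing surplus vertices by joining their dual cells to suitably chosen translates of a single cell is theirs. Our first part is a variant, with control over lifts, of the balls containing all vertices that Walkup \cite{Wal} used to construct neighbourly triangulations. Subdividing a planar graph to obtain a Hamiltonian path is familiar from book embeddings \cite{BK}, and a spiralling disc is a dual form of the layering of Jaco and Rubinstein \cite{JR}. We use no result from these papers.

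\section{Preliminaries}

We work in the PL category. All 3--manifolds are connected, and they need not be orientable.

\subsection{Triangulations}

A \emph{triangulation} is a decomposition into tetrahedra glued along their faces, and need not be simplicial. We write $*$ for the join. A simplicial triangulation of the boundary of a compact 3--manifold extends to one of the manifold \cite{Arm}. The product of a simplicial complex with an interval can be triangulated using only the vertices of its two ends \cite[Proposition 2.9]{RS}. \emph{Starring} a simplicial complex at a point means performing the stellar subdivision with that point as its new vertex.

\begin{Lem}\label{lem:arc}
An embedded PL arc that starts at a vertex of a finite simplicial complex becomes an edge path after finitely many starrings at points of the arc.
\end{Lem}

\begin{proof}
Suppose that the arc is an edge path as far as the vertex $x$, and continues along the straight segment $[x,y]$. The open simplices divide this segment into finitely many points and intervals. Star at the far end $x'$ of the first interval, unless it is already a vertex. Then $[x,x']$ is an edge. No later interval is subdivided, since an interval lying in a simplex that contains $x'$ lies on a ray from $x'$. Now use induction.
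\end{proof}

\subsection{Surfaces in 3--manifolds}\label{sec:haken}

A closed 3--manifold is \emph{Haken} if it is $P^2$--irreducible and contains a closed, connected, two-sided, $\pi_1$--injective surface that is not simply connected. Such a surface is neither a sphere nor a projective plane, so it is covered by a closed orientable surface of positive genus. Hence \emph{the fundamental group of a closed Haken 3--manifold has a subgroup that maps onto $\Z^2$}. Every closed, non-orientable, $P^2$--irreducible 3--manifold is Haken \cite[Chapter 6]{Hem}.

\subsection{Spines}\label{sec:spines}

The decomposition dual to a triangulation has a 3--cell for each vertex and a 2--cell for each edge. We call these \emph{tiles} and \emph{faces}. A 2--complex is \emph{simple} if it is locally homeomorphic to the open cone over the 1--skeleton of a tetrahedron. Its \emph{true vertices} are the points corresponding to the cone point, and its \emph{faces} are the components of the set where it is a surface. We use the following standard duality \cite[Remark 1.1.11 and \S1.1.5]{Mat}. Suppose that $\Sigma$ is a simple complex in a closed 3--manifold $M$, that it has a true vertex, that its faces are open discs, and that $M\setminus\Sigma$ is an open ball. Then $\Sigma$ is called a \emph{special spine}, and it is dual to a one-vertex triangulation of $M$.

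\section{Essential and parallel edges}\label{sec:labels}

\begin{Def}[{\cite[\S3]{HRST}}]
A one-vertex triangulation of a closed 3--manifold is \emph{strongly essential} if no edge is null-homotopic, and no two edges are homotopic relative to the vertex, however they are oriented.
\end{Def}

Let $\Sigma$ be a special spine of $M$. Let $\pi_1(M)$ act on the universal cover $\wt M$, and fix a lift $B$ of the ball $M\setminus\Sigma$. If a lift of a transversely oriented face leads from $gB$ to $g'B$, we call $g^{-1}g'$ the \emph{label} of the face. This is the homotopy class of the dual edge. So the dual triangulation is strongly essential precisely when no label is trivial and no two faces have equal or inverse labels.

\section{Spiralling discs}

\begin{Thm}\label{thm:main}
Let $M$ be a closed 3--manifold, and suppose that some subgroup of $\pi_1(M)$ maps onto $\Z^2$. Then $M$ has a strongly essential one-vertex triangulation.

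In particular, this holds if $M$ is Haken, and so if $M$ is non-orientable and $P^2$--irreducible.
\end{Thm}

The second statement follows from the first by \S\ref{sec:haken}. To prove the first, fix $\sigma,\tau\in\pi_1(M)$ and a homomorphism
\[
\varphi\colon\langle\sigma,\tau\rangle\to\Z^2,\qquad \varphi(\sigma)=(1,0),\quad\varphi(\tau)=(0,1).
\]

\subsection{The handlebody}

Let $P$ be the planar surface in Figure~\ref{fig}(a), made of two annuli $X,Y$ joined by a rectangle $R$. Divide each inner circle of $\bd P$ into three arcs, and the outer circle into the five arcs $W,q,q',p',p$ shown. The arc $W$ meets neither annulus, and every other arc meets exactly one. In each annulus fix a radial arc, its \emph{spoke}, missing $R$ and the points of division.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.88, every node/.style={font=\footnotesize}]
\begin{scope}
\foreach \e in {-1,1}{
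  \draw (2.2*\e,0) circle (1.1);
  \draw (2.2*\e,0) circle (0.4);
  \draw[dashed] (2.2*\e,0.4) -- (2.2*\e,1.1);
  \draw (-1.175,0.4*\e) -- (1.175,0.4*\e);
  \fill (3.3*\e,0) circle (1.6pt);
  \fill (0.4*\e,-0.4) circle (1.6pt);
  \foreach \an in {30,150,270}{\fill (2.2*\e,0) ++(\an:0.4) circle (1.6pt);}
}
\fill (0,0.4) circle (1.6pt);
\node at (-2.2,-0.77) {$X$}; \node at (2.2,-0.77) {$Y$}; \node at (0,0) {$R$};
\node at (0,-0.7) {$W$};
\node at (-1.05,-0.8) {$p$}; \node at (1.05,-0.8) {$q$};
\node at (-1.0,0.8) {$p'$}; \node at (1.0,0.8) {$q'$};
\node at (0,-2.2) {(a)};
\end{scope}
\begin{scope}[shift={(5.9,-1.2)}]
\draw[fill=black!10] (-0.5,0) rectangle (0.5,2.4);
\draw (-1.7,0) -- (1.7,0); \draw (-1.7,2.4) -- (1.7,2.4);
\draw[very thick] (-1.1,0) -- (-1.1,0.6) -- (1.1,0.6) -- (1.1,1.2) -- (-1.1,1.2) -- (-1.1,1.8) -- (1.1,1.8) -- (1.1,2.4);
\node at (0,0.3) {$w_1$}; \node at (0,0.9) {$w_2$};
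\node at (0,1.5) {$w_3$}; \node at (0,2.1) {$w_4$};
\node at (-1.5,1.2) {$p$}; \node at (1.5,1.2) {$q$};
\node at (0,-0.25) {$u$}; \node at (0,2.7) {$u'$};
\node at (0,-1.0) {(b)};
\end{scope}
\begin{scope}[shift={(10.7,0)}]
\draw[fill=black!10] (0,-0.7) -- (-0.7,0) -- (0,0.7) -- (0.7,0) -- cycle;
\draw (-2,0) -- (0,-1.45) -- (2,0) -- (0,1.45) -- cycle;
\draw (-2,0) -- (0,-0.7) -- (2,0) -- (0,0.7) -- cycle;
\draw (-2,0) -- (2,0); \draw (0,-1.45) -- (0,1.45);
\node at (-2.2,0) {$p$}; \node at (2.2,0) {$q$};
\node at (0,-1.65) {$u$}; \node at (0,1.7) {$u'$};
\node at (0.17,-0.9) {$a$}; \node at (0.17,0.9) {$c$};
\node at (-0.83,0.19) {$b$}; \node at (0.83,0.19) {$d$}; \node at (0.17,0.17) {$o$};
\node at (0,-2.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The surface $P$ and its spokes. (b) The window, crossed by the boundary of the zigzag disc $\Delta$. (c) The initial link of $\omega$, with $D$ shaded.}
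\label{fig}
\end{figure}

Form an orientable handlebody $H$ by attaching to $P\times[0,1]$ a 1--handle from $X\times\{0\}$ to $Y\times\{1\}$, away from the spokes. We divide $\bd H$ into \emph{regions}. The products of the arcs of $\bd P$ with $[0,1]$ are the \emph{side regions}. They keep the names of their arcs, and $W$ is called the \emph{window}. Divide the rest of $\bd H$ into \emph{small regions} so that the whole decomposition is dual to a simplicial triangulation, and the window has just four neighbours $p,u,q,u'$. Do this finely and generically enough that each small region is crossed at most once by the union of the following six arcs: the spokes at heights $0$ and $1$, the arc $(X\cap R)\times\{0\}$, and the arc $(Y\cap R)\times\{1\}$.

Let $z_1,\dots,z_r$ be the regions other than the window, and put
\[
m=2r+2,\qquad s=\sigma^m,\qquad t=\tau^m.
\]
Cutting $H$ along the products of the two spokes with $[0,1]$ leaves a solid torus. Embed $H$ in $M$ so that this solid torus has a homeomorphic lift $H_0\subset\wt M$, adjacent across the cut in $X$ to $s^{\pm1}H_0$ and across the cut in $Y$ to $t^{\pm1}H_0$. A regular neighbourhood of an embedded graph whose three loops represent $s$, $t$ and $1$ will do. It is orientable because $m$ is even.

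Let $\wt H$ be the component of the preimage of $H$ containing $H_0$. Its stabiliser is $\langle s,t\rangle$, so $\sigma^{-\nu}\wt H\ne\wt H$ for $1\le\nu\le r$. Let $E$ be the closure of $M\setminus H$.

\subsection{Bringing every tile to the window}

Given a decomposition of $E$ into tiles, call a face \emph{free} if none of its sides lies in the closed window.

\begin{Prop}\label{prop:tiles}
For some even $k$, the manifold $E$ has a decomposition into tiles $w_1,\dots,w_k$, with disc faces meeting each other and $\bd E$ as in a simple complex, that has the following properties. Write $J_j=[(j-1)/k,\,j/k]$.
\begin{enumerate}
\item The tiles divide $\bd H$ into the regions $z_\nu$ and the rectangles $W\times J_j$, with $W\times J_j$ on $w_j$. A side region meeting $X\times[0,1]$ lies on a tile of odd index, and one meeting $Y\times[0,1]$ on a tile of even index.
\item Let $\wt w_j$ be the lift of $w_j$ that meets $H_0$ in $W\times J_j$. If $z_\nu$ lies on $w_j$, then its lift on $\wt w_j$ lies on $\sigma^{-\nu}\wt H$.
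\item If a free face lies between $w_i$ and $w_j$, then $|i-j|\ge2$, and there is no other free face between $w_i$ and $w_j$.
\item No lift of a free face lies between some $\wt w_i$ and a tile that meets $\wt H$ in a lift of some $z_\nu$.
\end{enumerate}
\end{Prop}

\begin{proof}
Give $\bd E$ the triangulation dual to the regions. Its vertices are $\omega$, dual to the window, and the set $Z=\{z_1,\dots,z_r\}$. Write
\[
E=Q\cup\omega*(F\cup D),
\]
where $Q\cong E$, and the link $F\cup D$ of $\omega$ is the disc in Figure~\ref{fig}(c). Here $D$ consists of the four triangles at $o$, and $F$ of the other eight. Extend the triangulation of $\bd Q$ to a simplicial triangulation of $Q$ that is a product on a collar. Let $y^+$ be the inner copy of the vertex $y\in\bd Q$, and let $Q_0$ be the closed complement of the collar.

\smallskip\noindent\emph{Step 1: choosing lifts.}
Lift $F\cup D$ and the edge $oo^+$ at the window of $H_0$. Join $o^+$ to each other vertex $y^+$ by an embedded arc through the interior of $Q_0$, these arcs being disjoint except at $o^+$. The preimage of $Q_0$ in $\wt M$ is connected, so we can prescribe where the lifted arcs end. Let the arc to $z_\nu^+$ end in the collar around $\sigma^{-\nu}\wt H$, and the remaining four arcs in the collar around $\sigma^{-1}\wt H$.

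By Lemma~\ref{lem:arc} we can make the arcs edge paths without changing the collar. Extend their union to a spanning tree of $Q_0$, and add the edges $oo^+$ and $z_\nu^+z_\nu$. The result is a tree $T$, which we root at $o$. It contains every vertex of $Q$ except the \emph{corners} $a,b,c,d$ of $D$, and the vertices in $Z$ are leaves. The lifts of $T$ and $D$ contain one \emph{chosen} lift of each vertex. We have:
\begin{equation}\label{eq:far}
\text{no chosen vertex, except the corners, is adjacent to a lift of any $z_\nu$ on $\wt H$.}
\end{equation}
Indeed, the only other chosen vertices in the collar around $\wt H$ are $o$ and $o^+$, which have no neighbours in $Z$.

Below we only star simplices that have a vertex $v$ other than a corner, and we choose the lift of the new vertex in the simplex at the chosen lift of $v$. Its neighbours are $v$ and former neighbours of $v$. So \eqref{eq:far} will continue to hold in $Q$.

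\smallskip\noindent\emph{Step 2: pushing $D$ along the tree.}
Take the vertices of $T$ that have children, each before its children, and do the following to each such vertex $v$. Inductively, $v$ is interior to $D$ and its descendants are not in $D$. Star each edge of $Q$ at $v$ at its midpoint, except for the edges to the children of $v$. The link of $v$ in $Q$ is now a disc $L$. Its vertices are the new vertices and the children of $v$, and it meets $D$ exactly in $\bd L$, the link of $v$ in $D$. Delete the open star of $v$ from $Q$, and replace the star of $v$ in $D$ by $L$. In $E$, this merely retriangulates the star of $v$ as a cone from $\omega$.

At the end, $Q$ is still simplicial and $D$ is an embedded disc containing all of its vertices. The vertices of the lift of $D$ are the chosen ones. The disc $D$ now touches $\bd E$ at the points of $Z$; cones are always taken over the abstract disc $F\cup_{\bd D}D$.

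\smallskip\noindent\emph{Step 3: putting the vertices in a row.}
Draw an embedded arc $\gamma$ in $D$ from $a$ to $c$ that passes through every vertex and meets $\bd D$ only in the corners. Use Lemma~\ref{lem:arc}, starring in $Q$, to make it an edge path. It still passes through every vertex of $Q$; call these $w_1,\dots,w_k$ in order. By starring edges of $\gamma$ we can give the index of each vertex in $Z$ the parity required in (1), and make $k$ even.

The path $\bar\gamma=(u,w_1,\dots,w_k,u')$ divides $F\cup D$ in two. Let $D_p$ and $D_q$ consist of the triangles of $D$ on the sides of $p$ and $q$ respectively. Layering the cones $p*D_p$ and $q*D_q$ onto $F\cup D$ leaves the disc $p*\bar\gamma\cup q*\bar\gamma$ exposed. So we may retriangulate the ball $\omega*(F\cup D)$, relative to its boundary, as
\[
p*D_p\ \cup\ q*D_q\ \cup\ \omega*(p*\bar\gamma\cup q*\bar\gamma).
\]
Now pass to the dual decomposition of $E$, and add the tile of $\omega$ to $H$. This changes $H$ by an isotopy. By the form of the new link of $\omega$, its only effect on the regions is to divide the window into $k$ rectangles, as in Figure~\ref{fig}(b). This proves (1), and (2) holds by Step 1.

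The edges of $\bar\gamma$, and those joining it to the cone points $p$ and $q$, are dual to faces that are not free. Hence every free face is dual to an edge of the simplicial complex $Q$ outside $\gamma$, which gives (3). Finally, the edges from the corners to $Z$ all lie in $F$, and none is dual to a free face. So (4) follows from \eqref{eq:far}.
\end{proof}

\subsection{The spine}

The tiles are fixed from now on. Let $N$ be a large integer. Put $n_0=n_{k+1}=0$, and for $1\le j\le k$ choose integers
\begin{equation}\label{eq:n}
n_j\in 2jN+\{1,\dots,N\}\ \ (j\text{ even}),\qquad n_j\in2(k+1-j)N+\{1,\dots,N\}\ \ (j\text{ odd}).
\end{equation}
Thus $n_0<n_2<\dots<n_k$ and $n_1>n_3>\dots>n_{k+1}$, with all gaps greater than $N$. Put
\[
h_j=s^{n_j}\ \ (j\text{ even}),\qquad h_j=t^{n_j}\ \ (j\text{ odd}).
\]

We cut $H$ along three discs. The first is the \emph{zigzag} $\Delta$, which is the union of the rectangles $(X\cap R)\times J_j$ for odd $j$, the rectangles $(Y\cap R)\times J_j$ for even $j$, and the rectangles $R\times\{j/k\}$ for $0<j<k$. It separates $P\times[0,1]$ into two solid tori. One is $X\times[0,1]$ together with the slabs $R\times J_j$ of even index. The other is $Y\times[0,1]$ together with those of odd index.

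The other two are meridian discs of these solid tori, swept out by rotating the spokes. Define continuous monotone functions $x,y$ on $[0,1]$, linear on each $J_j$, by
\[
x(0)=0,\quad x=n_j\text{ on }J_j\ \ (j\text{ even});\qquad y(1)=0,\quad y=n_j\text{ on }J_j\ \ (j\text{ odd}).
\]
Let $\xi\in[0,1]$ be the height, and let $\theta\in\R/\Z$ be the angle in either annulus, measured from its spoke in the direction of $s$ or $t$. Put
\[
\Delta_X=\{\theta+x(\xi)\in\Z\}\subset X\times[0,1],\qquad
\Delta_Y=\{\theta+y(\xi)\in\Z\}\subset Y\times[0,1].
\]

Let $\Sigma$ be the union of $\Delta$, $\Delta_X$, $\Delta_Y$, the regions $z_\nu$ and the closed faces between the tiles of $E$. Note that the window is left open. The complement of $\Sigma$ is an open ball: it consists of two balls joined by the 1--handle, with each tile attached along its rectangle in the window.

The complex $\Sigma$ is simple and has true vertices. Away from the window, this is because the sheets on the two sides of $\bd H$ meet it in general position, and $\Delta_X$ and $\Delta_Y$ meet $\Delta$ in disjoint arcs. Inside the window, the horizontal rectangles of $\Delta$ continue the faces between consecutive tiles. Along the boundary of the window, the regions $p,q,u,u'$ continue faces of the tiles, and at most three sheets meet at any point.

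Let $B$ be the lift of $M\setminus\Sigma$ containing the interior of the 1--handle of $H_0$. On the lifts of $X\times[0,1]$ and $Y\times[0,1]$ through $H_0$, regard $\theta$ as a real coordinate that runs from $0$ to $1$ in $H_0$. A point of these lifts that is not on the spine lies in
\begin{equation}\label{eq:names}
s^{\lfloor\theta+x(\xi)\rfloor}B\qquad\text{or}\qquad t^{\lfloor\theta+y(\xi)\rfloor}B
\end{equation}
respectively. In particular, \emph{the slab $R\times J_j$ in $H_0$ and the tile $\wt w_j$ belong to $h_jB$}.

\subsection{The faces meeting the handlebody}\label{sec:pieces}

Each region $z_\nu$ is cut into discs by $\Delta$ and then by $\Delta_X$ and $\Delta_Y$. Likewise $\Delta$ is cut into discs by $\Delta_X$ and $\Delta_Y$. Call all of these discs, together with $\Delta_X$ and $\Delta_Y$ themselves, the \emph{pieces}. They have labels just as faces do.

\begin{Lem}\label{lem:pieces}
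No piece has trivial label, and no two pieces have equal or inverse labels.
\end{Lem}

\begin{proof}
The labels of $\Delta_X$ and $\Delta_Y$ are $s$ and $t$. By \eqref{eq:names}, the successive pieces of $\Delta$ have labels $s^{-\alpha}t^\beta$, where $(\alpha,\beta)$ runs along a monotone lattice path from $(0,n_1)$ to $(n_k,0)$. At each point of this path, one coordinate is among $n_1,\dots,n_k$. Applying $\varphi$ proves the lemma for these pieces, and shows that their labels map to $(0,0)$ modulo $m$.

Suppose that $z_\nu$ lies on $w_l$. A lift of $z_\nu$ to $\wt H$ lies on a tile $g'\wt w_l$ with $g'\in\langle s,t\rangle\sigma^\nu$, by Proposition~\ref{prop:tiles}(2). A piece of this lift, oriented out of $\wt H$, leads from some $fB$ with $f\in\langle s,t\rangle$ to $g'h_lB$. Its label is
\begin{equation}\label{eq:piece}
f^{-1}g'h_l,
\end{equation}
which $\varphi$ maps to $(\nu,0)$ modulo $m$. Since $m>2r$, it remains only to see that different pieces of one lifted region have different $f$.

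A small region has at most two pieces, and their values of $f$ differ by one of the non-trivial labels in the first paragraph. For a side region meeting $X\times[0,1]$, choose a lift on which \eqref{eq:names} applies, and whose part over $R$, if any, lies in $H_0$. Each value of $\lfloor\theta+x(\xi)\rfloor$ is taken on a connected set, since $x$ is monotone. So the pieces meeting $X\times[0,1]$ in more than a boundary arc have distinct powers of $s$ as their values of $f$. Any other piece lies on a single odd slab, and has $f=t^{n_j}$. The same argument applies to $Y$.
\end{proof}

Each side of a rectangle $W\times J_j$ joins a piece to a face of a tile. No piece contains two such sides, because the elements $h_1,\dots,h_k$ are distinct. So a face of $\Sigma$ is a free face, or a piece, or a face of a tile with pieces attached along one side each. All of these are discs, and hence $\Sigma$ is a special spine.

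We record what the proof of Lemma~\ref{lem:pieces} shows about the dependence on the $n_j$. \emph{With a suitable orientation, every piece other than $\Delta_X$ and $\Delta_Y$ has a label of the form \eqref{eq:piece}, where $1\le l\le k$, the element $g'$ lies in a finite set independent of $N$ and the $n_j$, and either}
\begin{enumerate}
\item[(i)] \emph{$f$ is one of $h_0,\dots,h_{k+1}$, or}
\item[(ii)] \emph{$f$ is a power of $s$ and $l$ is odd, or $f$ is a power of $t$ and $l$ is even.}
\end{enumerate}
For side regions this is the parity condition in Proposition~\ref{prop:tiles}(1). The pieces of small regions do not depend on the $n_j$, and their lifts to $H_0$ have $f\in\{1,h_1,h_k\}$. A piece of $\Delta$ meeting the interior of the $l$--th vertical rectangle satisfies (ii), with $g'=1$ and with the exponent of $f$ between $n_{l-1}$ and $n_{l+1}$.

\subsection{The free faces}

Choose the $n_j$ independently and uniformly from the ranges \eqref{eq:n}. A non-trivial linear equation in $n_1,\dots,n_k$ holds with probability at most $1/N$. So does an equation between words in fixed elements and $h_1,\dots,h_k$ in which some $h_j$ occurs exactly once, because $s$ and $t$ have infinite order. Call such equations \emph{unlikely}.

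An oriented free face has a lift leading from $\wt w_i$ to $g\wt w_j$, where $i$, $j$ and $g$ depend only on the tiles. Its label is
\[
\lambda=h_i^{-1}g\,h_j.
\]
Since $i\ne j$, the equations $\lambda=1$, $\lambda=s$ and $\lambda=t$ are unlikely. It is also unlikely that $\lambda$ is the label of another free face, with either orientation, since by Proposition~\ref{prop:tiles}(3) that face has a different pair of indices.

It remains to consider an equality with the label of a piece,
\begin{equation}\label{eq:clash}
h_i^{-1}g\,h_j=f^{-1}g'h_l.
\end{equation}
This forces $g\in\langle\sigma,\tau\rangle$, and then
\[
\varphi(h_j)+\varphi(f)-\varphi(h_i)-\varphi(h_l)=\varphi(g')-\varphi(g).
\]

Suppose that $j\ne l$. In case (i), this is a linear equation in which $n_j$ has a non-zero coefficient. In case (ii), take the coordinate in which $\varphi(h_l)$ is non-zero. Then $f$ drops out, and $n_l$ has a non-zero coefficient. Either way, \eqref{eq:clash} implies an unlikely equation from a finite list that does not depend on $N$.

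Suppose that $j=l$, so that $g=h_if^{-1}g'$. If the piece lies in $z_\nu$, then $g'\wt w_j$ meets $\wt H$ in a lift of $z_\nu$. So does $g\wt w_j$, since $h_if^{-1}$ preserves $\wt H$. This contradicts Proposition~\ref{prop:tiles}(4). If the piece lies in $\Delta$, then $\varphi(g)=\varphi(h_i)-\varphi(f)$, where $\varphi(f)$ lies on the segment from $\varphi(h_{j-1})$ to $\varphi(h_{j+1})$. As $|i-j|\ge2$, the point $\varphi(h_i)$ is further than $N$ from this segment. This is impossible for large $N$, since $g$ is fixed.

We have met only finitely many unlikely equations, and their number does not depend on $N$. For large $N$ we can therefore choose the $n_j$ so that all of them fail. Together with Lemma~\ref{lem:pieces}, this shows that no face of $\Sigma$ has trivial label and that no two faces have equal or inverse labels. By \S\ref{sec:labels}, the dual one-vertex triangulation is strongly essential. This proves Theorem~\ref{thm:main}. \qed

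\begin{Exa}[Manifolds that are not Haken]
The hypothesis of Theorem~\ref{thm:main} holds whenever $\pi_1(M)$ contains $\Z^2$ or a free group of rank two. So the theorem applies to reducible manifolds such as $L(3,1)\,\#\,L(3,1)$. It also applies to every closed flat or hyperbolic 3--manifold, for which strongly essential triangulations are obtained from the cut locus in \cite[\S7]{HRST}.
\end{Exa}

\begin{Rem}
The triangulations constructed here are far from minimal, since every turn of $\Delta_X$ or $\Delta_Y$ adds tetrahedra. The argument does not address finite fundamental groups, or the results of \cite{HRST} on ideal triangulations.
\end{Rem}

\end{document}
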